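# A short proof of the Ng–Wong type decomposition of C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Wong showed that every C\*-algebra has an essential ideal which is the direct sum of five canonical ideals: discrete finite, discrete essentially infinite, type II finite, type II essentially infinite, and type III. We give a short proof of their full theorem, with all its maximality, permanence and universality statements, using only textbook facts. We define the ideals by explicit annihilator formulas and check a single property of them. This takes one polar decomposition and one convexity argument, and the theorem then follows formally.

## 1. Statement

Ideals are closed and two-sided, and subalgebras are C\*-subalgebras. No unit or separability is assumed.

For an ideal $I$ of $A$, put $I^\perp=\{a:aI=0\}=\{a:Ia=0\}$. The ideal $I$ is *essential* if $I^\perp=0$, and then $A$ is an *essential extension* of $I$. An ideal $K$ is *normal* if it has the form $I^\perp$, or equivalently if $K=K^{\perp\perp}$. In that case $A/K$ is a *normal quotient*. It is the *universal* normal quotient in a class if it lies in the class and $K\subseteq K'$ for every normal quotient $A/K'$ in the class.

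For $x,y\in A_+$, write $x\sim y$ if $x=\sum z_k^*z_k$ and $y=\sum z_kz_k^*$ in norm for some sequence $(z_k)$ in $A$. An element $x\in A_+$ is *finite* if $0\le y\le x$ and $y\sim x$ imply $y=x$. It is *abelian* if $\overline{xAx}$ is abelian. We use the following classes [CP, PZ, NW], all of which contain the zero algebra.

| Symbol | Name | Condition |
|---|---|---|
| al | anti-liminary | no nonzero abelian element |
| III | type III | no nonzero finite element |
| d | discrete | every nonzero positive element dominates a nonzero abelian element |
| sf | semi-finite | every nonzero positive element dominates a nonzero finite element |
| II | type II | semi-finite and anti-liminary |
| 1 | finite | every positive element is finite |
| ∞ | essentially infinite | no nonzero finite ideal |

The main theorem is [NW, Theorem 1.4]. We keep its lettering.

**Theorem A.** Let $A$ be a C\*-algebra and let $\#\in\{\mathrm{d,sf,II,III}\}$.

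(a) $A$ has a largest hereditary subalgebra $A_\#$ of class $\#$.

(b) Each $A_\#$ is an ideal. The ideals $A_{\rm d},A_{\rm II},A_{\rm III}$ are pairwise disjoint, and $A_{\rm III}\cap A_{\rm sf}=0$.

(c) $A_{\rm d}+A_{\rm II}+A_{\rm III}$ is essential in $A$, and $A_{\rm d}+A_{\rm II}$ is an essential ideal of $A_{\rm sf}$.

(d) The universal anti-liminary, discrete, semi-finite and type III normal quotients of $A$ are, respectively, $A/A_{\rm d}$, $A/(A_{\rm II}+A_{\rm III})^{\perp\perp}$, $A/A_{\rm III}$ and $A/A_{\rm sf}$.

(e) If $A$ is semi-finite, its universal discrete and type II normal quotients are $A/A_{\rm II}$ and $A/A_{\rm d}$, respectively.

(f) $B_\#=B\cap A_\#$ for every hereditary subalgebra $B$.

(g) $A_\#=\{x\in A:xJ\subseteq J_\#\}$ for every essential ideal $J$.

(h) If $A$ and $B$ are strongly Morita equivalent, then $A_\#$ corresponds to $B_\#$ under the bijection of ideals given by an imprimitivity bimodule.

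(i) $A$ has a largest finite ideal $A_1$ and a largest essentially infinite ideal $A_\infty$. They are disjoint and their sum is essential.

(j) The universal essentially infinite and finite normal quotients are $A/A_1$ and $A/A_\infty$, respectively.

(k) If $A$ is discrete, semi-finite or of type II, then so are $A/A_1$ and $A/A_\infty$.

(l) Let $I$ be an ideal, $q:A\to A/I^\perp$ the quotient map, and $\nu\in\{1,\infty\}$. Then $I_\nu=I\cap A_\nu$ and $q(A)_\nu=q(A_\nu)^{\perp\perp}$.

(m) For $\mu\in\{\mathrm{d,II}\}$ and $\nu\in\{1,\infty\}$, the ideal $A_{\mu,\nu}=A_\mu\cap A_\nu$ is the largest ideal lying in both classes $\mu$ and $\nu$. The ideal
$$A_{{\rm d},1}+A_{{\rm d},\infty}+A_{{\rm II},1}+A_{{\rm II},\infty}+A_{\rm III}$$
is essential.

(n) If $A$ is a W\*-algebra, then $A_{\rm d},A_{\rm II},A_{\rm III},A_1,A_\infty$ are its type I, type II, type III, finite and properly infinite summands.

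We also prove the two companion theorems [NW, Theorems 1.2 and 1.3]. The zero W\*-algebra counts as properly infinite.

**Theorem B.**

(a) $A$ is anti-liminary (resp. of type III) if and only if it has no nonzero abelian (resp. finite) hereditary subalgebra. It is discrete (resp. semi-finite) if and only if every nonzero ideal, or equivalently every nonzero normal ideal, contains such a subalgebra. Together these criteria characterise type II.

(b) The classes d, sf, II and III are closed under hereditary subalgebras, normal quotients, essential extensions and strong Morita equivalence.

(c) The class d (resp. sf, II) is the smallest class that contains the abelian (resp. finite, anti-liminary finite) algebras and is closed under strong Morita equivalence and essential extensions.

(d) $A$ is of type III if and only if every hereditary subalgebra has an essential ideal with properly infinite bidual.

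## 2. Previous work and what is new

Cuntz and Pedersen [CP] introduced types II and III and decomposed a C\*-algebra by successive ideals and quotients. Peligrad and Zsidó [PZ] introduced discreteness. Decompositions with an essential sum, based on other notions of finiteness, were obtained by Ng and Wong [NW′], Bice [Bi], and Akemann and Bice [AB].

The only proof of Theorems A and B that I know is in [NW]. It first proves Morita invariance from the comparison theorem for open projections [PZ, Theorem 1.9]. It then constructs the ideals by directed unions and maximal families, and derives their properties by embedding in multiplier algebras. It also relies on the structure theorem for discrete algebras [PZ, Theorem 2.3], the trace characterisation of finiteness [CP, Theorem 3.4], and extension of traces to multiplier algebras.

The theorems are Ng and Wong's. What is new here is the proof, which is simpler in three ways.

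1. The ideals are defined by annihilator formulas, so they are normal from the start. One property, $(*)$ below, gives the maximality, permanence and universality statements for all classes at once. Morita invariance becomes a corollary.
2. One polar decomposition (Lemma 3) replaces the theory of open projections.
3. One short convexity argument (Lemma 5) identifies the finite part. It replaces the trace extensions and the maximal family of finite ideals. It also proves the Cuntz–Pedersen trace criterion instead of assuming it.

No result of [NW], [NW′], [PZ] or [CP] is used.

Several ingredients have known sources. The isomorphism in Lemma 3 is standard, and Pasnicu and Phillips [PP] use it for related permanence results. The convexity step in Lemma 5 adapts Haagerup's argument for unital algebras without tracial states [Ha, Lemma 2.1], and the final step is the usual Eilenberg swindle. Working with annihilators and complementary classes is in the spirit of [Bi, AB] and of natural classes of modules [DZ].

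**Textbook facts.** Besides functional calculus, polar decomposition and the Hahn–Banach theorem, we use the following [Pe, Ta, RW]. "MvN-finite" means finite in the sense of Murray and von Neumann.

* **(F1)** The hereditary subalgebras of $A$ are the closed self-adjoint subspaces $B$ with $BAB\subseteq B$. For such $B$, if $t^*t,tt^*\in B$ then $t\in B$. Being a hereditary subalgebra is transitive, and so is being an ideal.
* **(F2)** For an ideal $J$, the bidual $J^{**}$ is the weak\* closure of $J$ in $A^{**}$ and is a direct summand. The unit ball of $J$ is strong\* dense in that of $J^{**}$ (Kaplansky).
* **(F3)** Every W\*-algebra is the direct sum of an MvN-finite one and a properly infinite one. In the former, every nonzero positive element is nonzero under some tracial state. The latter contains a sequence of isometries with orthogonal ranges.
* **(F4)** A $B$–$A$ imprimitivity bimodule $X$ has a linking algebra $L$, with complementary full projections $e,f\in M(L)$ such that $A=eLe$, $B=fLf$ and $X=fLe$. The associated bijection of ideals is $I\mapsto\overline{XIX^*}$. A hereditary subalgebra is strongly Morita equivalent to the ideal it generates.

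A bar over a product of sets denotes the closed linear span.

## 3. Local classes

**Lemma 1.** Let $I,J,K$ be ideals and $B$ a hereditary subalgebra of $A$.

1. $B\cap I=0$ if and only if $B\subseteq I^\perp$.
2. $\big((K\cap I)+(K\cap I^\perp)\big)^\perp=K^\perp$.
3. If $J$ is essential and $K$ is normal, then $K=(K\cap J)^{\perp\perp}=\{x:xJ\subseteq K\cap J\}$.
4. The quotient map $q:A\to A/I^\perp$ maps $I$ isomorphically onto an essential ideal.

*Proof.* (1) For $b\in B$ and $a\in I$ we have $(ba)(ba)^*\in B\cap I$. This gives one direction, and $I\cap I^\perp=0$ gives the other.

(2) If $a$ lies in the left side, then $aKI=aKI^\perp=0$, so $aK\subseteq I^\perp\cap I^{\perp\perp}=0$. The reverse inclusion is clear.

(3) If $a(K\cap J)=0$, then $aKJ=0$, so $aK=0$. Hence $(K\cap J)^\perp=K^\perp$, which gives the first equality. If $xJ\subseteq K$, then $K^\perp xJ=0$, so $K^\perp x=0$ and $x\in K$. The reverse inclusion is clear.

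(4) The map $q$ is injective on $I$ because $I\cap I^\perp=0$. If $q(a)q(I)=0$, then $aI\subseteq I\cap I^\perp=0$, so $q(a)=0$. ∎

**Definition.** An isomorphism-invariant class $\mathcal C$ of C\*-algebras is *local* if every C\*-algebra $A$ has a normal ideal $A_{\mathcal C}$ such that
$$B\in\mathcal C\iff B\subseteq A_{\mathcal C}\tag{$*$}$$
for all ideals $B$ of $A$. It is *strongly local* if $(*)$ holds for all hereditary subalgebras $B$.

Thus $A_{\mathcal C}$ is the largest ideal of $A$ in $\mathcal C$. In the strongly local case it is also the largest hereditary subalgebra in $\mathcal C$. Put $\mathcal C^\perp=\{A:A_{\mathcal C}=0\}$.

**Lemma 2.** Let $\mathcal C$ and $\mathcal D$ be local (resp. strongly local).

1. $B_{\mathcal C}=B\cap A_{\mathcal C}$ for every ideal (resp. hereditary subalgebra) $B$ of $A$.
2. The classes $\mathcal C\cap\mathcal D$ and $\mathcal C^\perp$ are local (resp. strongly local), with ideals $A_{\mathcal C}\cap A_{\mathcal D}$ and $A_{\mathcal C}^\perp$.
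3. If $J$ is an essential ideal, then $A_{\mathcal C}=(J_{\mathcal C})^{\perp\perp}=\{x:xJ\subseteq J_{\mathcal C}\}$. In particular, $A\in\mathcal C$ if and only if $J\in\mathcal C$.
4. $A/A_{\mathcal C}^\perp$ is the universal normal quotient of $A$ in $\mathcal C$, and $\mathcal C$ is closed under normal quotients.
5. For the quotient map $q:A\to A/I^\perp$ we have $q(A)_{\mathcal C}=q(A_{\mathcal C})^{\perp\perp}$.
6. If $\mathcal C$ is strongly local, then every $B$–$A$ imprimitivity bimodule matches $A_{\mathcal C}$ with $B_{\mathcal C}$. In particular, $\mathcal C$ is closed under strong Morita equivalence.

*Proof.* (1) Since $B_{\mathcal C}\in\mathcal C$, it lies in $A_{\mathcal C}$. Since $B\cap A_{\mathcal C}\in\mathcal C$, it lies in $B_{\mathcal C}$.

(2) An intersection of normal ideals is normal, because $I^\perp\cap K^\perp=(I+K)^\perp$. This settles $\mathcal C\cap\mathcal D$. By (1) and Lemma 1(1),
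$$B\in\mathcal C^\perp\iff B\cap A_{\mathcal C}=0\iff B\subseteq A_{\mathcal C}^\perp .$$

(3) Apply Lemma 1(3) to $K=A_{\mathcal C}$ and use (1).

(4) Both claims follow from the equivalences
$$A/I^\perp\in\mathcal C\iff I\in\mathcal C\iff I\subseteq A_{\mathcal C}\iff A_{\mathcal C}^\perp\subseteq I^\perp .$$
The first holds by (3) and Lemma 1(4), and the last because $A_{\mathcal C}$ is normal.

(5) By (1), $A_{\mathcal C}I\subseteq I_{\mathcal C}$. So (3), applied to the essential ideal $q(I)\cong I$ of $q(A)$, gives
$$q(I_{\mathcal C})\subseteq q(A_{\mathcal C})\subseteq q(A)_{\mathcal C}=q(I_{\mathcal C})^{\perp\perp}.$$
Now take double annihilators.

(6) In the notation of (F4), put $K=L_{\mathcal C}$. By (1), $A_{\mathcal C}=eKe$ and $B_{\mathcal C}=fKf$. Since $e$ is full, $K=\overline{LeKeL}$. Hence $B_{\mathcal C}=\overline{XA_{\mathcal C}X^*}$. ∎

## 4. The seven classes are local

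**Lemma 3.** Let $\mathcal P$ be an isomorphism-invariant class closed under hereditary subalgebras. Call an algebra *$\mathcal P$-free* if it has no nonzero hereditary subalgebra in $\mathcal P$. Then the $\mathcal P$-free algebras form a strongly local class. Its ideal in $A$ is $S^\perp$, where $S$ is the ideal generated by the hereditary subalgebras of $A$ that lie in $\mathcal P$.

*Proof.* Let $B\subseteq A$ be hereditary. If $B\subseteq S^\perp$, then any hereditary subalgebra of $B$ in $\mathcal P$ lies in $S\cap S^\perp=0$.

If $B\not\subseteq S^\perp$, there are a hereditary subalgebra $C\in\mathcal P$ and elements $b\in B$, $a\in A$, $c\in C$ with $t=bac\ne0$. Let $t=v|t|$ be the polar decomposition in $A^{**}$. Then $y\mapsto vyv^*$ is an isomorphism between the nonzero hereditary subalgebras
$$\overline{|t|A|t|}\subseteq C\qquad\text{and}\qquad\overline{tAt^*}\subseteq B .$$
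The first lies in $\mathcal P$, hence so does the second. Thus $B$ is not $\mathcal P$-free. ∎

The next lemma translates the definitions from elements to subalgebras.

**Lemma 4.** The classes al and III consist of the abelian-free and the finite-free algebras, respectively. Moreover $\mathrm d=\mathrm{al}^\perp$ and $\mathrm{sf}=\mathrm{III}^\perp$. Hence al, III, d, sf and II are strongly local.

*Proof.* We begin with three observations.

(α) *If $B$ is hereditary and $x\in B_+$, then $x$ is abelian (finite) in $B$ if and only if it is so in $A$.* For abelian elements, $\overline{xBx}=\overline{xAx}$, since both are the smallest hereditary subalgebra containing $x$. For finite elements, suppose $(z_k)$ implements $x\sim y\le x$ in $A$. Then $z_k^*z_k,\,z_kz_k^*\le x$, so $z_k\in B$ by (F1).

(β) *If $x$ is abelian (finite) and $0\le a\le\lambda x$ with $\lambda>0$, then so is $a$.* By scaling, assume $\lambda=1$. In the abelian case use $\overline{aAa}\subseteq\overline{xAx}$. In the finite case, $a\sim b\le a$ gives $x\sim b+(x-a)\le x$, so $b=a$.

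(γ) *For $0\ne x\in A_+$ there is a nonzero hereditary subalgebra $H_x$ whose positive elements are all dominated by multiples of $x$.* Let $\varepsilon=\|x\|/2$, let $p=1_{[\varepsilon,\infty)}(x)\in A^{**}$, and put $H_x=A\cap pA^{**}p$. This algebra contains $(x-\varepsilon)_+\neq0$. Each positive $h$ in it satisfies $h\le\|h\|p\le\|h\|x/\varepsilon$.

If $x\neq0$ is abelian, then $\overline{xAx}$ is abelian. If $x\ne0$ is finite, then $H_x$ is finite by (β) and (α). Conversely, by (α), the positive elements of an abelian (finite) hereditary subalgebra are abelian (finite) in $A$. This proves the first assertion. Being abelian or finite passes to subalgebras, so al and III are strongly local by Lemma 3.

By $(*)$ and (α), $A$ lies in $\mathrm{al}^\perp$ (in $\mathrm{III}^\perp$) exactly when every nonzero hereditary subalgebra contains a nonzero abelian (finite) element of $A$. This clearly holds if $A$ is discrete (semi-finite). For the converse, apply the condition to $H_x$ and rescale the resulting element so that it lies below $x$.

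The last assertion now follows from Lemma 2(2) and $\mathrm{II}=\mathrm{sf}\cap\mathrm{al}$. ∎

It remains to treat finiteness. Let $z$ be the central projection for which $zA^{**}$ is MvN-finite and $(1-z)A^{**}$ is properly infinite, and put
$$N(A)=\{a\in A:za=0\}.$$
By (F2), an ideal $J$ has properly infinite bidual if and only if $J\subseteq N(A)$.

The relation $\sim$ is reflexive and respects positive scalars and sums. This includes infinite sums: if $x_n\sim y_n$ and $\sum(\|x_n\|+\|y_n\|)<\infty$, then $\sum x_n\sim\sum y_n$. To see this, merge the implementing sequences. The order of summation is irrelevant because all terms are positive.

**Lemma 5.** An ideal $I$ of $A$ is finite if and only if $I\cap N(A)=0$. Hence the finite algebras form a local class, with $A_1=N(A)^\perp$.

*Proof.* Every C\*-subalgebra of an MvN-finite W\*-algebra is finite. Indeed, if $x\sim y\le x$, then all tracial states vanish on $x-y$, so $x=y$ by (F3). If $I\cap N(A)=0$, then $I$ embeds in $zA^{**}$, so $I$ is finite.

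Conversely, let $I$ be finite and put $J=I\cap N(A)$. Then $J^{**}$ is properly infinite.

*Claim: for each $c\in J_+$, the convex set $E=\{y\in J_+:y\sim c\text{ in }J\}$ has $0$ in its norm closure.*

For a contraction $w\in J$, put $r=c^{1/2}(1-w^*w)c^{1/2}\in J_+$. Then
$$c=(wc^{1/2})^*(wc^{1/2})+r\ \sim\ wcw^*+r .$$
By (F2) we may let $w$ tend strong\* to any isometry $s\in J^{**}$. Then $r\to0$, so $scs^*$ lies in the weak\* closure of $E$. For isometries $s_n\in J^{**}$ with orthogonal ranges,
$$0\le s_ncs_n^*\le\|c\|\,s_ns_n^*\longrightarrow0\quad\text{weak}^*.$$
Thus $0$ lies in the weak closure of $E$ in $J$. By the Hahn–Banach theorem this equals the norm closure, which proves the claim.

Now let $c_0\in J_+$. By the claim, choose successively $c_n\in J_+$ with $c_n\sim c_{n-1}$ and $\|c_n\|\le2^{-n}$ for $n\ge1$. Then
$$x:=\sum_{n\ge0}c_n\ \sim\ \sum_{n\ge0}c_{n+1}=x-c_0 .$$
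Since $I$ is finite, $c_0=0$. Hence $J=0$.

The last assertion follows from Lemma 1(1). ∎

By definition, the essentially infinite algebras form the class $1^\perp$. This class is local by Lemma 2(2).

## 5. Proof of Theorem A

By Lemmas 2, 4 and 5, all seven classes are local, and al, III, d, sf and II are strongly local. Their ideals are normal and satisfy
$$A_{\rm d}=A_{\rm al}^\perp,\qquad A_{\rm sf}=A_{\rm III}^\perp,\qquad A_{\rm II}=A_{\rm sf}\cap A_{\rm al},\qquad A_\infty=A_1^\perp .\tag{5.1}$$

Part **(a)** and the maximality assertions in **(i)** and **(m)** follow from $(*)$ and Lemma 2(2). Parts **(f)**, **(g)** and **(h)** are Lemma 2(1), (3) and (6). Parts **(j)** and **(k)** follow from Lemma 2(4), and **(l)** from Lemma 2(1) and (5).

Abelian algebras are finite, because in them $\sim$ is equality. So $A_{\rm III}\subseteq A_{\rm al}$ by Lemma 4, and hence $A_{\rm d}\subseteq A_{\rm sf}$. With (5.1), this gives **(b)** and the disjointness in **(i)**.

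Apply Lemma 1(2) with $(K,I)=(A_{\rm sf},A_{\rm al})$ and with $(K,I)=(A_{\rm al},A_{\rm sf})$. This gives
$$(A_{\rm d}+A_{\rm II})^\perp=A_{\rm III},\qquad (A_{\rm II}+A_{\rm III})^\perp=A_{\rm d}.\tag{5.2}$$
The first identity gives both assertions of **(c)**, since $A_{\rm III}$ meets $A_{\rm III}^\perp=A_{\rm sf}$ trivially.

Next apply Lemma 1(2) with $I=A_1$. The choice $K=A$ shows that $A_1+A_\infty$ is essential. The choices $K=A_{\rm d}$ and $K=A_{\rm II}$ show that the five-term sum in (m) has the same annihilator as $A_{\rm d}+A_{\rm II}+A_{\rm III}$, namely $0$. This completes **(i)** and **(m)**.

Part **(d)** follows from Lemma 2(4), (5.1) and the second identity in (5.2). If $A$ is semi-finite, then $A_{\rm II}=A_{\rm al}$, so $A_{\rm d}$ and $A_{\rm II}$ are each other's annihilators. Lemma 2(4) then gives **(e)**.

For **(n)**, let $A$ be a W\*-algebra. A corner $pAp$ is finite if and only if the projection $p$ is MvN-finite. The "if" direction opens the proof of Lemma 5. The "only if" direction holds because Murray–von Neumann equivalence implies $\sim$.

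Every nonzero hereditary subalgebra of $A$ contains a nonzero corner $pAp$. Indeed, take $x\ne0$ positive in it and use the spectral projection $p=1_{[\|x\|/2,\infty)}(x)$, computed in $A$. By Lemma 4, a direct summand is therefore in al (in III) exactly when it has no nonzero abelian (MvN-finite) projection.

Normal ideals of $A$ are weak\* closed, so they are direct summands. Hence $A_{\rm al}$ is the sum of the classical type II and type III summands, $A_{\rm III}$ is the type III summand, and $A_1$ is the finite summand. The remaining identifications follow from (5.1). ∎

## 6. Proof of Theorem B

(a) The first sentence is part of Lemma 4. By the same lemma, $A$ is discrete if and only if $A_{\rm al}=0$. Now $A_{\rm al}$ is the largest abelian-free ideal, and it is normal. So it vanishes exactly when no nonzero ideal, or equivalently no nonzero normal ideal, is abelian-free. The semi-finite case is identical, with $A_{\rm III}$ in place of $A_{\rm al}$.

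(b) This follows from $(*)$ and Lemma 2(3), (4) and (6).

(c) The three classes contain the stated algebras by definition, and they have the closure properties by (b).

Conversely, let $A$ be discrete (semi-finite). Choose a maximal family $(C_i)$ of nonzero abelian (finite) hereditary subalgebras with $C_iAC_j=0$ for $i\ne j$. Their closed sum $C$ is hereditary by (F1). It is the $c_0$-direct sum of the $C_i$, so it is abelian (finite), as one checks in each coordinate.

Let $J$ be the ideal generated by $C$. If $J^\perp\neq0$, then (a) would let us enlarge the family. So $A$ is an essential extension of $J$, and $J$ is strongly Morita equivalent to $C$ by (F4). If $A$ is of type II, the finite algebra $C$ is also anti-liminary, being hereditary in $A$.

(d) By (a), $A$ is of type III if and only if $B_1=0$ for every hereditary subalgebra $B$. By Lemma 5, $B_1=0$ means that $N(B)$ is essential in $B$. Since $N(B)$ is the largest ideal of $B$ with properly infinite bidual, this is the stated condition. ∎

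## References

[AB] C. A. Akemann and T. Bice, *Hereditary C\*-subalgebra lattices*, arXiv:1410.0093.

[Bi] T. Bice, *Annihilators and type decomposition in C\*-algebras*, arXiv:1310.4639.

[CP] J. Cuntz and G. K. Pedersen, *Equivalence and traces on C\*-algebras*, J. Funct. Anal. 33 (1979), 135–164.

[DZ] J. Dauns and Y. Zhou, *Classes of Modules*, Chapman & Hall/CRC, 2006.

[Ha] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, arXiv:1403.7653.

[NW] C.-K. Ng and N.-C. Wong, *On the decomposition into discrete, type II and type III C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 165 (2018); arXiv:1310.5464. Theorem numbers refer to the version dated June 2016.

[NW′] C.-K. Ng and N.-C. Wong, *A Murray–von Neumann type classification of C\*-algebras*, Oper. Theory Adv. Appl. 250 (2015), 369–395; arXiv:1112.1455.

[Pe] G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.

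[PP] C. Pasnicu and N. C. Phillips, *Crossed products by spectrally free actions*, arXiv:1308.4921.

[PZ] C. Peligrad and L. Zsidó, *Open projections of C\*-algebras: comparison and regularity*, in Operator Theoretical Methods (Timișoara, 1998), Theta Foundation, 2000, 285–300.

[RW] I. Raeburn and D. P. Williams, *Morita Equivalence and Continuous-Trace C\*-Algebras*, American Mathematical Society, 1998.

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
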